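\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\FE}{\psi_{\rm E}}
\newcommand{\FH}{\psi_{\rm H}}
\newcommand{\Fe}{F_{\rm el}}
\newcommand{\RR}{\mathfrak R}
\newcommand{\LL}{\mathscr L}
\newcommand{\EE}{\mathscr E}
\newcommand{\WW}{\mathscr W}
\newcommand{\SL}{{\rm SL}(d)}
\newcommand{\Cv}{C_{\rm v}}
\newcommand{\oP}{\overline P}
\newcommand{\uP}{\underline P}
\newcommand{\ut}{\underline\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
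\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cof}{Cof}

\begin{document}

\noindent{\LARGE\bf Isochoric finite thermoelastoplasticity and creep\\[.2em]
without plastic gradient or hardening}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\it Abstract.}
The dynamic model of Roub\'\i\v cek and Stefanelli for heat-conducting viscoplastic
second-grade solids is studied under the exact constraint $\det P=1$ on the plastic strain.
Global weak solutions are constructed for large data, in two and three dimensions, with no
gradient of $P$, no hardening, and no Kelvin-Voigt viscosity. The flow rule is of von Mises
type. The elastic energy may be nonconvex and anisotropic, with any polynomial growth in two
dimensions and growth below $12/5$ in three. The plastic strain is controlled through a
dispersive estimate for the momentum equation, valid up to the boundary. The isochoric problem
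with plastic gradient, left open by those authors, is solved as well, for subcubic growth in
three dimensions. For elastic energies with Lipschitz derivative, every weak solution conserves
energy.}

\section{Introduction}

Finite {\it plasticity} and {\it creep} are commonly described by splitting the deformation
gradient as $\nabla y=\Fe P$. In the models used for metals and rocks, the plastic strain $P$
preserves volume and solves an ordinary differential equation at each material point. The
dissipated work heats the body, and the temperature in turn affects the flow. Existence theories
usually modify this picture, since the energy of such a model gives no compactness for $P$ and,
in the absence of hardening, hardly any bound.

Roub\'\i\v cek and Stefanelli \cite[Theorem 3.2]{RS} proved existence for a model with inertia
and heat conduction in a second-grade material. Their stored energy contains a term
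$\frac{\kappa_1}q|\nabla P|^q$ with $\kappa_1>0$ and $q>d$, and a hardening term which is singular
as $\det P\to0$. They regard a regularization of the plastic variable as apparently unavoidable.
They also leave the constraint $\det P=1$ open, even for $\kappa_1>0$, see \cite[Remark 2.6]{RS}.

This note addresses both points. We keep the second-grade term, the mechanical and thermal boundary
conditions, and the heat equation of \cite{RS}, and we impose $\det P=1$. Theorem~\ref{thm-loc}
gives global weak solutions for $\kappa_1=0$ without hardening. Theorem~\ref{thm-grad} gives them
for $\kappa_1>0$. Theorem~\ref{thm-en} adds energy conservation for elastic energies with
Lipschitz derivative and, if $\kappa_1=0$, uniqueness of the motion at given temperature.

Gradients of $P$ are used in the quasistatic isothermal theories \cite{MM,MRS}. The hardening-free
dynamic model of \cite{DRS} uses instead second derivatives of $\dot P$, together with Kelvin-Voigt
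viscosity and a penalization of $\det P$. Exactly isochoric flow is covered by the rate-independent
theory \cite{MM} and by Eulerian models with gradients of the rates \cite{Rou}. Without
regularization of $P$, there are results in one dimension \cite{MS} and for incremental problems
\cite{Mie}; see the survey in the introduction of \cite{DRS}. Incompressible fluids of Giesekus type
can be treated without stress diffusion \cite{Mas}, also with heat conduction \cite{BLW}. There a
Newtonian viscosity controls the velocity gradient, which is not the case here. We know of no earlier
global existence result for the large-data dynamics of a multidimensional finite-strain
viscoplastic solid with a local flow rule.

Our argument for $\kappa_1=0$ has two parts. First, a traceless von Mises flow cannot quickly
lengthen a fibre which is elastically short. For quadratic growth this gives
\[
\sup_{t\le T}|P(t,x)|^2\le C\Big(1+\int_0^T|\nabla y(t,x)|^2\d t\Big).
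\]
Second, the right-hand side is bounded uniformly in $x$. This does not follow from the energy, which
controls $\nabla y$ only in $H^1$. It is an effect of {\it inertia}: short waves in a second-grade
material are fast and spend little time near any given point.

The second part rests on a spectral cluster estimate for the biharmonic operator with free boundary
conditions. For the Laplacian with boundary, the corresponding bounds on eigenfunctions and on their
mass in small balls are due to Grieser \cite{Gri} and to Christianson and Toth \cite{CT}. We use a
multiplier in the style of Morawetz \cite{Mor} and Perthame and Vega \cite{PV}. The passage from
clusters to space-time estimates is an idea from the theory of the wave equation \cite{MSS,BLP}.

The results have limits. The second-grade term and the small-elastic-strain form of the Fourier law
are retained. For $\kappa_1=0$ we need an isotropic dissipation and a coercive elastic energy with
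locally Lipschitz derivative. In three dimensions we do not reach the whole range of growth
exponents of \cite{RS}, see Proposition~\ref{prop-fast} and Remark~\ref{rem-open}.

Section~\ref{sec-model} describes the model and Section~\ref{sec-main} states the results. The
dispersive estimate is proved in Section~\ref{sec-disp}, the existence statements in
Section~\ref{sec-proof}, and energy conservation and uniqueness in Section~\ref{sec-en}.

\section{The model and its thermodynamics}\label{sec-model}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and
outer normal $\nu$. Put $I=[0,T]$, $Q=I\times\Omega$, and $\Sigma=I\times\Gamma$. The unknowns are
the deformation $y$, the plastic strain $P\in\SL=\{\det P=1\}$, and the temperature $\theta\ge0$. We
write
\[
F=\nabla y,\qquad \Fe=FP^{-1},\qquad L=\dot PP^{-1},
\]
so that $\tr L=0$. Tensors carry the Euclidean norm, a colon denotes full contraction, and
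$\dev Z=Z-\frac1d(\tr Z)\Id$. On $\SL$ one has
\begin{equation}\label{SL}
|P|\ge1,\qquad |P^{-1}|=|\Cof P|\le|P|^2 .
\end{equation}

The stored energy is $\int_\Omega\varphi(\nabla y,P)+\frac{\kappa_0}2|\nabla^2y|^2\d x+J(P)$, where
\[
\varphi(F,P)=\FE(FP^{-1})+\FH(P),\qquad J(P)=\frac{\kappa_1}q\int_\Omega|\nabla P|^q\d x .
\]
For $\kappa_1=0$, all terms carrying the factor $\kappa_1$ are omitted. The {\it Piola stress} and the
{\it Mandel stress}, the latter including the back stress, are
\[
S(F,P)=\partial_F\varphi=\FE'(\Fe)P^{-\top},\qquad
M(F,P)=-\partial_P\varphi\,P^\top=\Fe^\top\FE'(\Fe)-\FH'(P)P^\top .
\]
Thus $\partial_t\varphi(F,P)=S{:}\dot F-M{:}L$. Given a convex dissipation potential
$\RR(\theta;\cdot)$ with subdifferential $\partial\RR(\theta;\cdot)$, the system is
\begin{subequations}\label{system}
\begin{align}
&\varrho\ddot y=\Div(S-\kappa_0\Div\nabla^2y)+g(y),\\
&\zeta=M+\kappa_1\Div(|\nabla P|^{q-2}\nabla P)P^\top+\Lambda\Id,\qquad
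\zeta\in\partial\RR(\theta;L),\qquad\det P=1,\label{flow}\\
&c_{\rm v}(\theta)\dot\theta=\Div(\mathscr K(P,\theta)\nabla\theta)+\zeta{:}L,\qquad
\mathscr K(P,\theta)=P^{-1}\mathbb K(\theta)P^{-\top}.
\end{align}
\end{subequations}
The scalar $\Lambda$ is the reaction to the constraint. Multiplied by $P^{-\top}$, relation
\eqref{flow} is the flow rule of \cite[Remark 2.6]{RS}. The boundary conditions are those of
\cite{RS}. The deformation satisfies the natural conditions for an elastic support of energy
$\frac N2\int_\Gamma|y-y_\flat|^2\d S$. The temperature satisfies
$\mathscr K\nabla\theta\cdot\nu=K(\theta_\flat-\theta)$. If $\kappa_1>0$, then $P=\Id$ on $\Gamma$. The
initial values of $(y,\dot y,P,\theta)$ are $(y_0,v_0,P_0,\theta_0)$.

Let $\Cv(\theta)=\int_0^\theta c_{\rm v}(s)\d s$ and
\begin{align*}
\EE(t)&=\int_\Omega\frac\varrho2|\dot y|^2+\varphi(\nabla y,P)+\frac{\kappa_0}2|\nabla^2y|^2\d x
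+\frac N2\int_\Gamma|y-y_\flat|^2\d S,\\
\WW(t)&=\int_0^t\Big(\int_\Omega g(y)\cdot\dot y\d x-N\int_\Gamma(y-y_\flat)\cdot\dot y_\flat\d S\Big)\d s .
\end{align*}
From now on we omit the measures in integrals when they are clear. Smooth solutions satisfy the
mechanical and thermal balances
\begin{align}
\EE(t)+J(P(t))+\int_0^t\!\!\int_\Omega\zeta{:}L&=\EE(0)+J(P_0)+\WW(t),\label{mech}\\
\int_\Omega\Cv(\theta(t))-\int_0^t\!\!\int_\Omega\zeta{:}L
&=\int_\Omega\Cv(\theta_0)+\int_0^t\!\!\int_\Gamma K(\theta_\flat-\theta).\label{therm}
\end{align}
Their sum is the conservation of total energy. The reaction $\Lambda\Id$ does no work, and the
entropy production $\zeta{:}L/\theta+\mathscr K\nabla\theta\cdot\nabla\theta/\theta^2$ is nonnegative
under the assumptions below.

\section{Existence of weak solutions}\label{sec-main}

The letters $c$ and $C$ denote positive constants which may change from line to line. We always assume,
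for some $p\ge2$ and $a>0$, that
\begin{subequations}\label{ass}
\begin{align}
&\varrho,\kappa_0>0,\quad N,K\ge0,\quad g:\R^d\to\R^d\text{ is Lipschitz},\quad
y_\flat\in H^1(I;L^2(\Gamma)^d),\\
&0\le\FE\in C^1(\R^{d\times d}),\qquad|\FE'(F)|\le C(1+|F|^{p-1}),\\
&\RR\text{ is continuous on }[0,\infty)\times\R^{d\times d},\qquad
\RR(\theta;\cdot)-\tfrac a2|\cdot|^2\text{ is convex},\\
&0=\RR(\theta;0)\le\RR(\theta;L)\le C(1+|L|^2),\\
&c_{\rm v}\text{ and }\mathbb K=\mathbb K^\top\text{ are continuous and bounded},\quad
c_{\rm v}\ge c,\quad\mathbb K\ge c\,\Id,\\
&y_0\in H^2(\Omega)^d,\quad v_0\in L^2(\Omega)^d,\quad P_0\in L^\infty(\Omega;\SL),\\
&0\le\theta_0\in L^1(\Omega),\qquad0\le\theta_\flat\in L^1(\Sigma).
\end{align}
\end{subequations}
All potentials of \cite{RS} are admitted, after subtracting $\RR(\theta;0)$. In the {\it local case} we
further assume
\begin{subequations}\label{loc}
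\begin{align}
&\kappa_1=0,\qquad\FH=0,\qquad\RR(\theta;L)\text{ depends on $L$ only through }|L|,\\
&\FE'(F){:}F\ge c|F|^p-C,\label{coerc}\\
&|\FE'(F)-\FE'(\tilde F)|\le C(1+|F|+|\tilde F|)^{p-2}|F-\tilde F|.\label{lip}
\end{align}
\end{subequations}
In the {\it gradient case} we assume instead
\begin{equation}\label{grad}
\begin{gathered}
\kappa_1>0,\qquad q>d,\qquad0\le\FH\in C^1(\{\det P>0\}),\\
P_0\in\mathscr P:=\{P\in W^{1,q}(\Omega;\SL):\ P=\Id\text{ on }\Gamma\}.
\end{gathered}
\end{equation}

\begin{definition}[Weak solution]\label{def}
Let $y\in L^\infty(I;H^2(\Omega)^d)\cap W^{1,\infty}(I;L^2(\Omega)^d)$, let
$P\in W^{1,1}(I;L^1(\Omega)^{d\times d})$ satisfy $\det P=1$ a.e., and let
$0\le\theta\in L^\infty(I;L^1(\Omega))\cap L^1(I;W^{1,1}(\Omega))$. Suppose that $L$ is square
integrable and that $S$, $M$, and $\mathscr K(P,\theta)\nabla\theta$ are integrable on $Q$. If
$\kappa_1>0$, suppose also that $P\in L^\infty(I;W^{1,q}(\Omega)^{d\times d})$ and $P=\Id$ on $\Sigma$.
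The triple $(y,P,\theta)$ is a weak solution if the following hold.
\begin{itemize}
\item[\rm(i)] $y(0)=y_0$ and, for all $v\in C^\infty(\overline Q)^d$ with $v(T)=0$,
\[
\int_QS{:}\nabla v+\kappa_0\nabla^2y{:}\nabla^2v-\varrho\dot y\cdot\dot v-g(y)\cdot v
+\int_\Sigma N(y-y_\flat)\cdot v=\int_\Omega\varrho v_0\cdot v(0).
\]
\item[\rm(ii)] $P(0)=P_0$, and there is $\zeta\in L^2(Q)^{d\times d}$ with
$\zeta\in\partial\RR(\theta;L)$ a.e.\ such that, for all smooth traceless $Z$ with compact support in
$(0,T)\times\Omega$,
\[
\int_Q(\zeta-M){:}Z+\kappa_1|\nabla P|^{q-2}\nabla P{:}\nabla(ZP)=0 .
\]
\item[\rm(iii)] For all $v\in C^\infty(\overline Q)$ with $v(T)=0$,
\[
\int_Q\mathscr K(P,\theta)\nabla\theta\cdot\nabla v-\Cv(\theta)\dot v+\int_\Sigma K(\theta-\theta_\flat)v
=\int_Q(\zeta{:}L)\,v+\int_\Omega\Cv(\theta_0)v(0).
\]
\end{itemize}
\end{definition}

Condition (ii) yields \eqref{flow} with some $\Lambda\in L^1(Q)$. This is clear for $\kappa_1=0$ and
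follows from \eqref{mult} for $\kappa_1>0$. Condition (iii) implies \eqref{therm} for a.e.\ $t$.

\begin{theorem}[No plastic gradient and no hardening]\label{thm-loc}
Assume \eqref{ass} and \eqref{loc}, with $p<12/5$ if $d=3$. Then there is a weak solution such that,
for a.e.\ $t\in I$,
\begin{equation}\label{total}
\EE(t)+J(P(t))+\int_\Omega\Cv(\theta(t))\le\EE(0)+J(P_0)+\int_\Omega\Cv(\theta_0)+\WW(t)
+\int_0^t\!\!\int_\Gamma K(\theta_\flat-\theta).
\end{equation}
If $d=2$ or $p=2$, every weak solution satisfies $P,P^{-1}\in L^\infty(Q)^{d\times d}$.
\end{theorem}

\begin{theorem}[Isochoric gradient plasticity]\label{thm-grad}
Assume \eqref{ass} and \eqref{grad}, with $p<3$ if $d=3$. Then there is a weak solution satisfying
\eqref{total} for a.e.\ $t\in I$.
\end{theorem}

\begin{theorem}[Energy conservation and uniqueness]\label{thm-en}
Assume \eqref{ass} with $p=2$ and $\FE'$ Lipschitz, and either \eqref{loc} or \eqref{grad}. Then every
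weak solution satisfies \eqref{mech} for all $t$, and \eqref{total} with equality for a.e.\ $t$. Under
\eqref{loc}, the pair $(y,P)$ is determined by the data and $\theta$. In particular, it is then unique if
$\RR$ does not depend on $\theta$.
\end{theorem}

For faster growth in three dimensions we have two weaker statements.

\begin{proposition}\label{prop-fast}
Assume \eqref{ass} and \eqref{loc} with $d=3$.
\begin{itemize}
\item[\rm(a)] If $p\le3$, there are a finite measure $\mu\ge0$ on $\overline Q$ and a triple which
satisfies \eqref{total} and Definition~{\rm\ref{def}}, with $\int v\d\mu$ added to the right-hand side
in {\rm(iii)}.
\item[\rm(b)] If $p<6$ and $0\le\theta\in L^1(Q)$ is prescribed, the mechanical problem
{\rm(i)--(ii)} has a solution $(y,P)$.
\end{itemize}
\end{proposition}

\begin{remark}[{\sl Examples}]
The potential $\RR=\sigma_{\rm Y}(\theta)|L|+\frac12\eta(\theta)|L|^2$, with bounded continuous
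$\sigma_{\rm Y}\ge0$ and $\eta\ge a$, is admitted in all statements. It describes von Mises
viscoplasticity and, for $\sigma_{\rm Y}=0$, Maxwell creep. Let $E=\frac12(\Fe^\top\Fe-\Id)$ and let
$\mathbb C$ be any positive definite elasticity tensor. The frame-indifferent energy
\[
\FE(\Fe)=h(E),\qquad h(E)=\frac{\mathbb CE{:}E}{2\sqrt{1+|E|^2}},
\]
satisfies all assumptions with $p=2$, since $|h'|\le C$, $|h''(E)|\le C/(1+|E|)$, and
$h'(E){:}E\ge h(E)$. Hence the response at small elastic strains is unrestricted. The
St.\,Venant-Kirchhoff energy $\frac12\mathbb CE{:}E$ has $p=4$. It is covered by
Theorems~\ref{thm-loc} and~\ref{thm-grad} for $d=2$ and by Proposition~\ref{prop-fast}(b) for $d=3$.
\end{remark}

\begin{remark}[{\sl What is left open}]\label{rem-open}
For the unconstrained gradient model, \cite{RS} states existence and energy conservation for all $p$ if
$d=2$ and for $p\le3$ if $d=3$. For the constrained model we do not know whether one can take $\mu=0$ in
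Proposition~\ref{prop-fast}(a) for $12/5\le p\le3$, or $p=3$ in Theorem~\ref{thm-grad}. Nor do we prove
equality in \eqref{total} when $\FE'$ is not Lipschitz.
\end{remark}

\section{A dispersive estimate up to the boundary}\label{sec-disp}

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ given by the form
$\int_\Omega\nabla^2u{:}\nabla^2v+uv$ on $H^2(\Omega)$. It acts componentwise on vectors. Choose an
orthonormal basis of real eigenfunctions,
\[
Aw_j=\lambda_j^4w_j,\qquad1\le\lambda_1\le\lambda_2\le\dots,
\]
and let $\Pi_m$ be the projection onto $V_m={\rm span}\{w_1,\dots,w_m\}$. By interpolation and duality
\cite{LM}, the expression $(\sum_j\lambda_j^{2s}|\langle u,w_j\rangle|^2)^{1/2}$ is an equivalent norm
on $H^s(\Omega)$ for $s=0,1,2$, and on $H^1(\Omega)^*$ for $s=-1$. In particular, the $\Pi_m$ are
uniformly bounded on these spaces.

In this section $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $\Omega_r=\Omega\cap B_r(x_0)$ for
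$x_0\in\overline\Omega$. We use the classical regularity theory for coercive variational problems
\cite[Chapter~4]{Nec} in the following form. One has $w_j\in C^\infty(\overline\Omega)$, and there is
$r_0\in(0,1]$ such that
\begin{equation}\label{reg}
\sum_{k=0}^4r^k\|\nabla^ku\|_{L^2(\Omega_r)}\le
C\Big(r^4\|Au\|_{L^2(\Omega_{2r})}+\sum_{k=0}^2r^k\|\nabla^ku\|_{L^2(\Omega_{2r})}\Big)
\end{equation}
for all $u\in\bigcup_mV_m$, $x_0\in\overline\Omega$, and $r\le r_0$. This is the local $H^4$ estimate
after dilation by $1/r$. The constant is uniform because the leading form is homogeneous and the dilated
boundaries are uniformly smooth.

\begin{lemma}[Multiplier]\label{lem-X}
Let $x_0\in\overline\Omega$, $0<r\le1$, and $\omega(x)=(r^2+|x-x_0|^2)^{1/2}$. There is
$X\in C^\infty(\overline\Omega)^d$ with $X\cdot\nu=0$ on $\Gamma$ such that, in $\Omega$,
\[
|\nabla^kX|\le C\omega^{-k}\quad(0\le k\le3),\qquad
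\xi\cdot(\nabla X)\xi\ge\Big(\frac cr1_{\Omega_r}-C\Big)|\xi|^2\quad(\xi\in\R^d).
\]
The constants depend only on $\Omega$.
\end{lemma}

\begin{proof}
Take finitely many smooth bi-Lipschitz charts $\Xi:U\to\R^d$ with bounded derivatives, which map
$U\cap\Omega$ into $\{z_d>0\}$ and $U\cap\Gamma$ into $\{z_d=0\}$. Interior charts are translations. We
can arrange that, for a fixed $\delta>0$ and every $x_0$, one of the charts carries a fixed cutoff
$\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ on $B_\delta(x_0)$.

Factor $\nabla\Xi(x_0)=BO$, with $O$ orthogonal and $B$ upper triangular with positive diagonal. The
matrices $B^{\pm1}$ are bounded uniformly in $x_0$ and preserve the upper half-space. Replacing $\Xi$ by
$B^{-1}\Xi$, we may assume that $\nabla\Xi(x_0)=O$.

Let $z_0=\Xi(x_0)$, let $z_0^*$ be its reflection in $\{z_d=0\}$, and set
\[
Y(z)=\frac{z-z_0}{(r^2+|z-z_0|^2)^{1/2}}+\frac{z-z_0^*}{(r^2+|z-z_0^*|^2)^{1/2}},\qquad
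X=\chi\,(\nabla\Xi)^{-1}\,Y\circ\Xi .
\]
As $Y_d=0$ on $\{z_d=0\}$, the field $X$ is tangent to $\Gamma$. For $z=\Xi(x)$ with
$x\in U\cap\overline\Omega$ we have $|z-z_0^*|\ge|z-z_0|\ge c|x-x_0|$. This gives the bounds on
$\nabla^kX$. Both summands of $Y$ are gradients of convex functions, and
\[
\nabla Y(z)\ge r^2(r^2+|z-z_0|^2)^{-3/2}\,\Id .
\]
Since $|Y|\le2$, $|\nabla\Xi-O|\le C\omega$, and $|(\nabla Y)\circ\Xi|\le C/\omega$, we have
\[
\big|\nabla X-\chi\,O^\top((\nabla Y)\circ\Xi)\,O\big|\le C .
\]
The lower bound follows for $r\le\delta$. For $r>\delta$ it follows by enlarging $C$.
\end{proof}

\begin{lemma}[Spectral clusters]\label{lem-cluster}
For integers $n\ge1$ let $U_n={\rm span}\{w_j:n\le\lambda_j<n+1\}$. Then
\[
\|\nabla u\|_{L^\infty(\Omega)}\le Cn^{(d+1)/2}\|u\|\qquad\text{for all }u\in U_n .
\]
\end{lemma}

\begin{proof}
We may take $u$ real with $\|u\|=1$. The function $f=(A-1-n^4)u$ satisfies $\|f\|\le Cn^3$ and
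\begin{equation}\label{quasi}
\int_\Omega\nabla^2u{:}\nabla^2v-n^4uv=\int_\Omega fv\qquad\text{for all }v\in H^2(\Omega).
\end{equation}
Put $e=|\nabla^2u|^2+n^2|\nabla u|^2+n^4u^2$, so that $\int_\Omega e\le Cn^4$. Fix
$x_0\in\overline\Omega$ and define the finite number
\[
e_*=\sup_{r\ge\sigma/n}\frac1r\int_{\Omega_r}e .
\]
Here $\sigma\ge1$ will be chosen in Step~2. Until then, constants do not depend on $\sigma$.

{\it Step 1: lower-order terms.} Let $r\ge\sigma/n$. Take $\chi\in C_c^\infty(B_{2r}(x_0);[0,1])$ with
$\chi=1$ on $B_r(x_0)$ and $|\nabla^k\chi|\le Cr^{-k}$ for $k=1,2$. Testing \eqref{quasi} by $\chi u$
gives
\[
n^4\int_{\Omega_r}u^2\le\int_{\Omega_{2r}}|\nabla^2u|^2+\frac C\sigma\int_{\Omega_{2r}}e+Cn^3 .
\]
The interpolation inequality $n^2\|\nabla v\|^2\le C(\|\nabla^2v\|^2+n^4\|v\|^2)$, with $v=\chi u$, gives
\[
n^2\int_{\Omega_r}|\nabla u|^2\le C\int_{\Omega_{2r}}\big(|\nabla^2u|^2+n^4u^2\big)
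+\frac C{\sigma^2}\int_{\Omega_{2r}}e .
\]
We use the first estimate at the radii $r$ and $2r$. Since $n^3\le rn^4$, we obtain
\begin{equation}\label{step1}
\frac1r\int_{\Omega_r}e\le\frac Cr\int_{\Omega_{4r}}|\nabla^2u|^2+C\Big(n^4+\frac{e_*}\sigma\Big).
\end{equation}

{\it Step 2: the leading term.} Let $\sigma/n\le r\le1$, take $X$ from Lemma~\ref{lem-X}, and test
\eqref{quasi} by
\[
v=X\cdot\nabla u+\tfrac12u\Div X,\qquad\|v\|\le Cn .
\]
We have $uv=\frac12\Div(u^2X)$ and
\[
\nabla^2u{:}\nabla^2v=\tfrac12\Div(|\nabla^2u|^2X)
+2\sum_{j=1}^d\nabla\partial_ju\cdot(\nabla X)\nabla\partial_ju+\mathfrak r,
\]
where
\[
|\mathfrak r|\le C|\nabla^2u|\big(|\nabla^2X||\nabla u|+|\nabla^3X||u|\big)\le\frac{Ce}{n\omega^2}.
\]
Both divergences integrate to zero because $X\cdot\nu=0$. A decomposition into dyadic annuli gives
$\int_\Omega e/\omega^2\le Ce_*/r$. Therefore
\[
\frac1r\int_{\Omega_r}|\nabla^2u|^2\le C\Big(\|\nabla^2u\|^2+\|f\|\|v\|+\frac{e_*}{nr}\Big)
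\le C\Big(n^4+\frac{e_*}\sigma\Big).
\]
The resulting bound is trivial for $r>1$. With \eqref{step1} we get $e_*\le C(n^4+e_*/\sigma)$. Fixing
$\sigma$ large, we conclude that $e_*\le Cn^4$.

{\it Step 3: the pointwise bound.} Take $r=r_0/n$. Step~2 gives $\int_{\Omega_{2r}}e\le Cn^3$, that is,
\[
\sum_{k=0}^2r^k\|\nabla^ku\|_{L^2(\Omega_{2r})}\le Cn^{-1/2}.
\]
As $Au\in U_n$, we also have $\|Au\|_{L^2(\Omega_{2r})}\le Cn^{-1/2}\|Au\|\le Cn^{7/2}$. So the right-hand
side of \eqref{reg} is at most $Cn^{-1/2}$. The Sobolev inequality on an interior cone with vertex $x_0$
and height comparable to $r$ now yields $|\nabla u(x_0)|\le Cr^{-1-d/2}n^{-1/2}$.
\end{proof}

\begin{proposition}[Dispersive estimate]\label{prop-disp}
Let $\varrho\ddot u+\kappa_0Au=f$ on $I$, with
\[
B:=\|u\|_{L^\infty(I;H^2(\Omega))}+\|\dot u\|_{L^\infty(I;L^2(\Omega))}
+\|f\|_{L^2(I;H^1(\Omega)^*)}<\infty .
\]
Let $2\le p<\infty$. Take $s=\infty$ if $d=2$ or $p=2$, and $1\le s<4/(p-2)$ otherwise. Then
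\[
\Big\|\int_0^T|\nabla u(t,\cdot)|^p\d t\Big\|_{L^s(\Omega)}\le CB^p .
\]
\end{proposition}

\begin{proof}
By Fatou's lemma it suffices to treat $\Pi_mu$, so let $u$ take values in some $V_m$. Extend $f$ by zero
and $u$ as a solution on $\R$. Outside $I$ the energy of $u$ is constant. Let $v=\chi u$, where
$\chi\in C_c^\infty(\R)$ equals $1$ on $I$. Then $\varrho\ddot v+\kappa_0Av=h$ with
\[
\|v\|_{L^2(\R;H^2(\Omega))}+\|h\|_{L^2(\R;H^1(\Omega)^*)}\le CB .
\]
The Fourier transform in time satisfies $\kappa_0(A-k^4)\hat v(\tau)=\hat h(\tau)$, where
$k=(\varrho\tau^2/\kappa_0)^{1/4}$. For $n\le\lambda<n+1$ we have
\[
(1+|n-k|)\,n^2\le2\lambda^2+\lambda^{-1}|\lambda^4-k^4| .
\]
Hence the components $\hat v_n$ of $\hat v$ in the clusters $U_n$ satisfy
\[
b(\tau)^2:=\sum_n(1+|n-k|)^2n^4\|\hat v_n(\tau)\|^2,\qquad\int_\R b(\tau)^2\d\tau\le CB^2 .
\]
The sum $\sum_n(1+|n-k|)^{-2}$ is bounded uniformly in $k$. By Lemma~\ref{lem-cluster} and the
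Cauchy-Schwarz inequality, for $l=0,1,\dots$,
\begin{equation}\label{tail}
\sum_{n\ge2^l}\|\nabla\hat v_n(\tau)\|_{L^\infty(\Omega)}\le C\,2^{l(d-3)/2}b(\tau).
\end{equation}
For $p=2$ the assertion follows from \eqref{tail} with $l=0$ and Plancherel's theorem at each fixed $x$.

For $p>2$, let $u^l$ be the part of $u$ with $2^l\le\lambda_j<2^{l+1}$, and let
$g_l(x)=\int_0^T|\nabla u^l(t,x)|^2\d t$. Then
\[
\|g_l\|_{L^\infty(\Omega)}\le C2^{l(d-3)}B^2,\qquad\|g_l\|_{L^1(\Omega)}\le C2^{-2l}B^2,\qquad
\|\nabla u^l\|_{L^\infty(Q)}\le C2^{l(d-2)/2}B .
\]
The first bound comes from \eqref{tail} and the second from the $H^2$ bound. The third follows by summing
Lemma~\ref{lem-cluster} over $2^l$ clusters with the Cauchy-Schwarz inequality. Consequently
\[
\|\nabla u^l\|^p_{L^{ps}(\Omega;L^p(I))}\le\|\nabla u^l\|_{L^\infty(Q)}^{p-2}\|g_l\|_{L^s(\Omega)}\le
\begin{cases}C\,2^{-l}B^p&\text{if }d=2,\\ C\,2^{l((p-2)/2-2/s)}B^p&\text{if }d=3.\end{cases}
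\]
Both bounds decay geometrically, so their $p$-th roots can be summed over $l$.
\end{proof}

\section{Galerkin approximation, a-priori bounds, convergence}\label{sec-proof}

By \eqref{ass}, the inverse $\Phi(\theta,\cdot)$ of $\partial\RR(\theta;\cdot)$ is single-valued and
Lipschitz with constant $1/a$, and $\Phi(\theta,0)=0$. The map $\Phi$ is jointly continuous, since
$\Phi(\theta,\zeta)$ is the unique minimizer of $L\mapsto\RR(\theta;L)-\zeta{:}L$. Moreover, for some
$C_\RR>0$,
\begin{equation}\label{R}
\zeta{:}L\ge a|L|^2,\qquad|\zeta|\le C_\RR(1+|L|)\qquad\text{whenever }\zeta\in\partial\RR(\theta;L).
\end{equation}

\subsection{The momentum and heat equations}\label{sec-common}

The momentum equation can be written as $\varrho\ddot y+\kappa_0Ay=f(y,P)$, where
\begin{equation}\label{f}
\langle f(y,P),v\rangle=\int_\Omega(g(y)+\kappa_0y)\cdot v-S(\nabla y,P){:}\nabla v
-N\int_\Gamma(y-y_\flat)\cdot v .
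\end{equation}
For the heat equation we use the variable $\vartheta=\Cv(\theta)$, as in \cite{RS}. Put
\[
\beta=\Cv^{-1},\qquad\mathfrak K(P,\vartheta)=\beta'(\vartheta)\mathscr K(P,\beta(\vartheta)),\qquad
\beta_0(\vartheta)=\beta(\vartheta)/\vartheta,\quad\beta_0(0)=\beta'(0).
\]
The functions $\beta'$ and $\beta_0$ are continuous and lie between two positive constants.

Let $\tau=T/m$, $t_k=k\tau$, and $I_k=(t_{k-1},t_k]$. The approximate solution is built on
$I_1,I_2,\dots$ in turn. Set $\ut_m(t)=\vartheta_m(t-\tau)$ for $t>\tau$ and $\ut_m=0$ on $I_1$. On each
$I_k$, let $\Theta_m$ be the time average of $\beta(\ut_m)$ over $I_k$. Both functions are known from the
previous step.

On $I_k$ we first solve, with $y_m(t)\in V_m^d$,
\begin{equation}\label{gal}
\varrho\ddot y_m+\kappa_0Ay_m=\Pi_mf(y_m,\uP_m),\qquad y_m(0)=\Pi_my_0,\quad\dot y_m(0)=\Pi_mv_0,
\end{equation}
together with a flow rule at temperature $\Theta_m$. The flow rule is specified in
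Sections~\ref{sec-loc} and~\ref{sec-grad}. It provides a bounded $\SL$-valued field $\uP_m$, a rate
$L_m$, and a heat source with $0\le r_m\le C(1+|L_m|^2)$. We then solve the linear, uniformly parabolic
problem
\begin{equation}\label{heat-m}
\begin{aligned}
&\dot\vartheta_m-\Div(\mathfrak K(\uP_m,\ut_m)\nabla\vartheta_m)=\min(r_m,m),\qquad
\vartheta_m(0)=\min(\Cv(\theta_0),m),\\
&\mathfrak K(\uP_m,\ut_m)\nabla\vartheta_m\cdot\nu+K\beta_0(\ut_m)\vartheta_m=K\min(\theta_\flat,m)
\quad\text{on }\Gamma .
\end{aligned}
\end{equation}
Its solution lies in $L^2(I_k;H^1(\Omega))\cap H^1(I_k;H^1(\Omega)^*)$. Testing by
$\min(\vartheta_m,0)$ shows that it is nonnegative.

Let $\EE_m$ and $\WW_m$ be the quantities $\EE$ and $\WW$ computed for $(y_m,\uP_m)$. In both cases we
shall check that the energy at time $t$, plus a positive multiple of the integral of $|L_m|^2$ over the
completed steps, is at most $\EE_m(0)+J(P_0)+\WW_m(t)$. Since $H^1(\Omega)\subset L^p(\Omega)$, we have
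$\EE_m(0)\to\EE(0)$. Gronwall's lemma, combined with
$\|y_m(t)\|_{L^2}^2\le C+C\int_0^t\|\dot y_m\|_{L^2}^2$, then gives
\begin{equation}\label{est}
\|y_m\|_{L^\infty(I;H^2)}+\|\dot y_m\|_{L^\infty(I;L^2)}+\|L_m\|_{L^2(Q)}\le C,
\end{equation}
and a uniform bound on $J$ along the scheme.

By \cite{Sim}, a subsequence of $y_m$ converges weakly* in these spaces to some $y$, and
\begin{equation}\label{conv-y}
y_m\to y\quad\text{in }C(I;W^{1,s}(\Omega)^d)\qquad\text{for }s<\infty\text{ if }d=2,\quad s<6\text{ if }d=3.
\end{equation}
We do not relabel subsequences, and we write $F_m=\nabla y_m$. It follows that $\WW_m\to\WW$ pointwise and
boundedly.

Suppose that $\uP_m\to P$ a.e.\ and that $S(F_m,\uP_m)$ is bounded in $L^{6/5}(Q)$. Then these stresses
converge weakly to $S(F,P)$. Testing \eqref{gal} by $\Pi_jv$, and letting first $m$ and then $j$ tend to
infinity, gives Definition~\ref{def}(i). Weak lower semicontinuity and Fatou's lemma also give
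\begin{equation}\label{lsc}
\int_0^T\chi\,\EE\le\liminf_{m\to\infty}\int_0^T\chi\,\EE_m\qquad\text{for all }0\le\chi\in L^\infty(I).
\end{equation}

The next lemma adapts the estimate of Boccardo and Gallou\"et \cite{BG} to unbounded coefficients.

\begin{lemma}[Convergence of the temperature]\label{lem-heat}
Let $\uP_m$ be bounded in $L^\infty(I;L^{10}(\Omega))$ and $r_m$ in $L^1(Q)$. Along a subsequence,
$\vartheta_m\to\Cv(\theta)$ and $\Theta_m\to\theta$ in $L^1(Q)$ and a.e., and
$\beta_0(\ut_m)\vartheta_m\to\theta$ in $L^1(\Sigma)$, for some
$0\le\theta\in L^\infty(I;L^1(\Omega))\cap L^1(I;W^{1,1}(\Omega))$.

If moreover $\uP_m\to P$ a.e.\ and $\min(r_m,m)$ converges weakly* to a measure on $\overline Q$, then
$\mathscr K(P,\theta)\nabla\theta$ is integrable and Definition~{\rm\ref{def}(iii)} holds with this
measure in place of $\zeta{:}L$.
\end{lemma}

\begin{proof}
Testing \eqref{heat-m} by $1$ bounds $\vartheta_m$ in $L^\infty(I;L^1(\Omega))$. Let $\delta=1/100$ and
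$z_m=(1+\vartheta_m)^{(1-\delta)/2}$. Testing by $1-(1+\vartheta_m)^{-\delta}\in[0,1]$ bounds
$\uP_m^{-\top}\nabla z_m$ in $L^2(Q)$. By H\"older's inequality, $z_m$ is bounded in
$L^2(I;W^{1,5/3}(\Omega))\subset L^2(I;L^{15/4}(\Omega))$.

Let $\gamma=1+\delta$ and $\alpha=\gamma^2-1+\delta$. As $\frac{4\gamma}{10}+\frac8{15}+\alpha<1$, we have
\[
\int_Q\big(|\uP_m|^4(1+\vartheta_m)^{1+\delta}\big)^\gamma
\le C\int_0^T\|\uP_m\|_{L^{10}}^{4\gamma}\|z_m\|_{L^{15/4}}^2\|1+\vartheta_m\|_{L^1}^\alpha\le C .
\]
By \eqref{SL},
\[
|\nabla\vartheta_m|+|\mathfrak K(\uP_m,\ut_m)\nabla\vartheta_m|
\le C|\uP_m|^2(1+\vartheta_m)^{(1+\delta)/2}\,|\uP_m^{-\top}\nabla z_m| .
\]
So the gradient and the flux are bounded in $L^s(Q)$ with $s=2\gamma/(1+\gamma)>1$. The equation then
bounds $\dot\vartheta_m$ in $L^1(I;H^3(\Omega)^*)$. By \cite[Corollary~4]{Sim}, a subsequence converges in
$L^s(Q)$ to some $\vartheta$. The inequality
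$\|v\|_{L^s(\Gamma)}^s\le C\|v\|_{L^s(\Omega)}^{s-1}\|v\|_{W^{1,s}(\Omega)}$ gives convergence in
$L^s(\Sigma)$. Time shifts by $\tau$ and averages over the $I_k$ preserve these limits. This proves the
first part with $\theta=\beta(\vartheta)$.

For the second part, the coefficients converge a.e.\ along a subsequence, and
$\nabla\vartheta_m\rightharpoonup\nabla\vartheta$ in $L^s(Q)$. By Egorov's theorem, the weak $L^s$ limit
of the fluxes is $\mathfrak K(P,\vartheta)\nabla\vartheta=\mathscr K(P,\theta)\nabla\theta$. We can now
pass to the limit in each term of the weak form of \eqref{heat-m}.
\end{proof}

\subsection{The local flow rule}\label{sec-loc}

Assume \eqref{loc}. Since $\RR$ is radial, $\Phi(\theta,\zeta)=\lambda\zeta$ with a scalar
$\lambda\in[0,1/a]$ depending on $\theta$ and $|\zeta|$. By \eqref{R}, $\lambda\ge1/(2C_\RR)$ if
$|\zeta|\ge2C_\RR$. The flow rule is equivalent to the ordinary differential equation
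\begin{equation}\label{ode}
\dot P=\LL(\theta,FP^{-1})P,\qquad\LL(\theta,\Fe):=\Phi\big(\theta,\dev(\Fe^\top\FE'(\Fe))\big).
\end{equation}
Indeed, $\LL$ is traceless, so \eqref{ode} preserves $\det P$ and gives (ii) with $\zeta=\dev M$.
Conversely, (ii) says that $\dev\zeta=\dev M$. If $L\ne0$, then $\zeta$ is parallel to $L$ and hence
traceless. If $L=0$, the centred ball $\partial\RR(\theta;0)$ contains $\dev\zeta$ along with $\zeta$. In
both cases $L=\Phi(\theta,\dev M)$. From \eqref{lip} we get
\begin{equation}\label{Llip}
|\LL(\theta,F)-\LL(\theta,\tilde F)|\le C(1+|F|+|\tilde F|)^{p-1}|F-\tilde F|,\qquad\LL(\theta,0)=0 .
\end{equation}

\begin{lemma}[Pointwise bound]\label{lem-ode}
Fix $x$. Let $F\in L^p(I)^{d\times d}$, let $\theta\ge0$ be measurable, and let $P\in W^{1,1}(I;\SL)$ solve
\eqref{ode} with $|P(0)|\le\|P_0\|_{L^\infty}$. Put
\[
G=1+|\Fe|^p,\qquad H=1+\int_0^T|F|^p\d t .
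\]
Then
\begin{equation}\label{point}
\sup_I|P|^p+\int_0^TG\,|P|^p\d t\le CH,\qquad G\le C(1+|L|+|F|^p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat P=P/|P|$. By the growth of $\FE'$, \eqref{coerc}, and Young's inequality,
\[
(\dev M)\hat P{:}\hat P=\FE'(\Fe)\hat P{:}\Fe\hat P-\frac1d\FE'(\Fe){:}\Fe
\le C(1+|\Fe\hat P|^p)-cG .
\]
If $|\dev M|\ge2C_\RR$, we multiply this by $\lambda\in[1/(2C_\RR),1/a]$. Otherwise $\dev M$ and $L$ are
both bounded, so that $L\hat P{:}\hat P\le(\dev M)\hat P{:}\hat P+C$. Since $\Fe\hat P=F/|P|$, in either
case
\[
L\hat P{:}\hat P+cG\le C\big(1+|F|^p/|P|^p\big).
\]
As $|P|\ge1$, this gives the second estimate. Multiplication by $|P|^p$ gives
\[
\frac1p\frac{\rm d}{{\rm d}t}|P|^p+cG|P|^p\le C(|P|^p+|F|^p),
\]
and the first estimate follows from Gronwall's lemma.
\end{proof}

\begin{proposition}[A-priori estimates]\label{prop-est}
Let $p\le3$ if $d=3$. Suppose that $P$ solves \eqref{ode} for a.e.\ $x$, with $P(0)=P_0$ and some
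measurable $\theta\ge0$. Suppose that $\varrho\ddot y+\kappa_0Ay$ equals $f(y,P)$ or $\Pi_mf(y,P)$, and
that $y$ and $L$ obey the bound \eqref{est}. Then, with constants depending only on that bound and the
data,
\begin{itemize}
\item[\rm(a)] $\|S\|_{L^2(Q)}+\|G\|_{L^2(Q)}+\|P\|_{L^\infty(I;L^{10}(\Omega))}\le C$;
\item[\rm(b)] $\|H\|_{L^\infty(\Omega)}+\|P\|_{L^\infty(Q)}\le C$ if $d=2$ or $p=2$;
\item[\rm(c)] $\|G\|_{L^\gamma(Q)}\le C$ for some $\gamma>2$, if $d=2$ or $p<12/5$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Sobolev embedding, $F$ is bounded in $L^{2p}(Q)$. Hence $H$ is bounded in $L^2(\Omega)$ and, by
\eqref{point}, $G$ is bounded in $L^2(Q)$. From \eqref{SL}, Young's inequality, and \eqref{point},
\[
\int_Q|S|^2\le C\int_QG^{2-2/p}|P|^4\le C\int_Q\big(G^2+G|P|^{2p}\big)\le C+C\int_\Omega H^2\le C .
\]
Thus $f(y,P)$ is bounded in $L^2(I;H^1(\Omega)^*)$. Proposition~\ref{prop-disp} now bounds $H$ in
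$L^s(\Omega)$, for the exponents $s$ listed there. Together with \eqref{point} this proves (b). It also
completes (a), because $10/p<4/(p-2)$ for $2<p\le3$.

For (c), note that $G\le C(1+|F|^p)|P|^{2p}$ by \eqref{SL}. This suffices in the situation of (b). Let
$d=3$ and $2<p<12/5$. We can choose $s$ with
\[
\frac6{3-p}<s<\frac4{p-2}.
\]
By \eqref{point}, $\int_QG|P|^{ps}\le C\int_\Omega H^s\le C$. Furthermore,
\[
G^{s+2}\le C\,\big(G|P|^{ps}\big)^2\,(1+|F|^6)^{ps/6}.
\]
H\"older's inequality bounds $G$ in $L^\gamma(Q)$ for $\gamma=(s+2)/(2+ps/6)$. We have $\gamma>2$ because
$s(3-p)>6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loc} and Proposition~\ref{prop-fast}]
{\it Step 1: approximate solutions.} We couple \eqref{gal}, for $\uP_m=P_m$, with
\[
\dot P_m=L_mP_m,\qquad L_m=\LL(\Theta_m,F_mP_m^{-1}),\qquad P_m(0)=P_0,
\]
and put $r_m=M(F_m,P_m){:}L_m$. By \eqref{R}, $a|L_m|^2\le r_m\le C(1+|L_m|^2)$. On $I_k$ this is an
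ordinary differential equation in the Banach space $V_m^d\times V_m^d\times L^\infty(\Omega)^{d\times d}$.
Its right-hand side is locally Lipschitz where ${\rm ess\,inf}\det P_m>0$. The local solution satisfies
$\det P_m=1$ and
\begin{equation}\label{en-m}
\EE_m(t)+\int_0^t\!\!\int_\Omega r_m=\EE_m(0)+\WW_m(t).
\end{equation}
This gives \eqref{est} on the interval of existence. For fixed $m$ the field $F_m$ is then bounded, and so
is $P_m$ by Lemma~\ref{lem-ode}. The solution therefore extends over $I_k$, and the scheme is defined on
all of $I$.

If $d=2$ or $p\le3$, Proposition~\ref{prop-est}(a) and Lemma~\ref{lem-heat} give $\Theta_m\to\theta$ a.e.
For Proposition~\ref{prop-fast}(b) we omit \eqref{heat-m} and let $\Theta_m$ be the time averages of the
given $\theta$. Again $\Theta_m\to\theta$ a.e.\ along a subsequence.

{\it Step 2: compactness of the plastic strain.} By \eqref{conv-y}, we may assume that $F_m\to F$ a.e.\ and
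$|F_m|\le F_*$ for some $F_*\in L^p(Q)$. For a.e.\ $x$ we then have $F_*(\cdot,x)\in L^p(I)$, and
$(\Theta_m,F_m)(t,x)$ converges for a.e.\ $t$. Fix such an $x$. By Lemma~\ref{lem-ode}, all values
$P_m(t,x)$ lie in a compact set $\mathscr C_x\subset\SL$. The functions
\[
\delta_m(t)=\max_{B\in\mathscr C_x}\big|\LL(\Theta_m,F_mB^{-1})B-\LL(\theta,FB^{-1})B\big|
\]
tend to zero in $L^1(I)$, by the continuity of $\LL$ and dominated convergence. By \eqref{Llip},
\[
|\dot P_m-\dot P_l|\le C_x(1+F_*^p)|P_m-P_l|+\delta_m+\delta_l .
\]
Gronwall's lemma shows that $P_m(\cdot,x)$ converges uniformly on $I$. The limit $P(\cdot,x)$ solves
\eqref{ode} with initial value $P_0(x)$.

Hence $P_m$, $L_m$, the stresses, and $r_m$ converge a.e.\ in $Q$, the last to $\zeta{:}L$ with
$\zeta=\dev M$. By Fatou's lemma, \eqref{R}, and \eqref{point}, the fields $L$, $\zeta$, and $P$ are square
integrable and $M$ is integrable. In particular, $\dot P=LP$ is integrable. This proves (ii).

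{\it Step 3: the remaining equations.} If $d=2$ or $p\le3$, the stresses $S(F_m,P_m)$ are bounded in
$L^2(Q)$ by Proposition~\ref{prop-est}(a). If $d=3$ and $3<p<6$, let $p'=p/(p-1)>6/5$. Then $2p'\le p$, so
$|S|^{p'}\le CG|P|^p$, and \eqref{point} bounds the stresses in $L^{p'}(Q)$. In both cases (i) follows as
in Section~\ref{sec-common}. This proves Proposition~\ref{prop-fast}(b).

Now let $d=2$ or $p\le3$. Along a subsequence, $\min(r_m,m)$ converges weakly* to a measure on
$\overline Q$. By Fatou's lemma this measure is $\zeta{:}L+\mu$ with $\mu\ge0$. Lemma~\ref{lem-heat} gives
the heat equation with this source. Adding \eqref{en-m} to \eqref{heat-m} tested by $1$, and using
$\min(r_m,m)\le r_m$ and \eqref{lsc}, we obtain \eqref{total}. This proves
Proposition~\ref{prop-fast}(a).

Finally, let $d=2$ or $p<12/5$. Since $r_m\le C(1+|F_mP_m^{-1}|^p)^2$, Proposition~\ref{prop-est}(c) bounds
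$r_m$ in $L^{\gamma/2}(Q)$ with $\gamma>2$. Hence $\mu=0$ by Vitali's theorem. The last assertion of
Theorem~\ref{thm-loc} follows from \eqref{SL} and Proposition~\ref{prop-est}(b), which applies to any weak
solution.
\end{proof}

\subsection{The gradient flow rule}\label{sec-grad}

Assume \eqref{grad}. The reaction to the constraint now contains a term of size $|\nabla P|^q$, which the
energy bounds only in $L^1$. So the $q$-Laplacian is not known to be square integrable, and the convex
chain rule used in \cite{RS} is not available. We replace it by a semiconvexity inequality on $\mathscr P$.
The proof borrows the small-oscillation test from the theory of elliptic systems with natural growth
\cite{LU}.

For $P\in\mathscr P$ and $\xi\in L^2(\Omega)^{d\times d}$, we write $\xi\in\mathfrak DJ(P)$ if
\[
\kappa_1\int_\Omega|\nabla P|^{q-2}\nabla P{:}\nabla(ZP)=\int_\Omega\xi{:}Z
\qquad\text{for all traceless }Z\in W_0^{1,q}(\Omega)^{d\times d}.
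\]
Recall that $W^{1,q}(\Omega)$ is an algebra, and that the sublevels of $J$ in $\mathscr P$ are bounded in
$C^{0,1-d/q}(\overline\Omega)$.

\begin{lemma}[Semiconvexity]\label{lem-semi}
Let $P,\tilde P\in\mathscr P$ with $J(P),J(\tilde P)\le b$, let $\xi\in\mathfrak DJ(P)$, and put
$D=\tilde P-P$. Then
\begin{equation}\label{semi}
J(\tilde P)-J(P)\ge\int_\Omega\xi{:}DP^{-1}+c\int_\Omega|\nabla D|^q-C\int_\Omega(1+|\xi|)|D|^2,
\end{equation}
where the constants depend only on $b$, $q$, $\kappa_1$, and $\Omega$.
\end{lemma}

\begin{proof}
Any $V\in W_0^{1,q}(\Omega)^{d\times d}$ splits as $V=ZP+sP^{-\top}$, with
$s=V{:}P^{-\top}/|P^{-1}|^2$ and a traceless $Z\in W_0^{1,q}(\Omega)^{d\times d}$. Since $\det P=1$, we have
$P^{-\top}{:}\partial_iP=0$. So the term with $\nabla s$ drops out, and
\begin{equation}\label{mult}
\begin{gathered}
\kappa_1\int_\Omega|\nabla P|^{q-2}\nabla P{:}\nabla V=\int_\Omega\xi{:}VP^{-1}+\Lambda P^{-\top}{:}V,\\
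\Lambda=\frac{\kappa_1|\nabla P|^{q-2}\nabla P{:}\nabla(P^{-\top})-\xi{:}P^{-\top}P^{-1}}{|P^{-1}|^2}.
\end{gathered}
\end{equation}
Here $|\Lambda|\le C(|\nabla P|^q+|\xi|)$. Put
\[
X_0=\int_\Omega(1+|\xi|)|D|^2,\qquad X_1=\int_\Omega|\nabla P|^q|D|^2,\qquad
X_2=\int_\Omega|\nabla P|^{q-2}|\nabla D|^2 .
\]
From $\det(P+D)=\det P=1$ we get $|P^{-\top}{:}D|\le C|D|^2$. We combine \eqref{mult} for $V=D$ with the
elementary inequality
\[
\tfrac1q|u+v|^q-\tfrac1q|u|^q\ge|u|^{q-2}u\cdot v+c\big(|u|^{q-2}|v|^2+|v|^q\big),\qquad q\ge2 .
\]
The result is
\begin{equation}\label{semi0}
J(\tilde P)-J(P)\ge\int_\Omega\xi{:}DP^{-1}+c\int_\Omega|\nabla D|^q+cX_2-C(X_0+X_1).
\end{equation}

It remains to absorb $X_1$. For $\eps\in(0,1)$, extension and mollification give a smooth $P_\eps$ with
$|P-P_\eps|\le\eps$ and $|\nabla P_\eps|\le C_\eps$, uniformly on $\{J\le b\}$. Taking
$V=(P-P_\eps)|D|^2$ in \eqref{mult} and using Young's inequality, we find
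\begin{align*}
X_1&\le C_\eps\int_\Omega|\nabla P|^{q-1}|D|^2+2\eps\int_\Omega|\nabla P|^{q-1}|D||\nabla D|+C\eps(X_0+X_1)\\
&\le\big(\tfrac14+C\eps\big)X_1+\eps X_2+C_\eps X_0 .
\end{align*}
For small $\eps$ this gives $X_1\le2\eps X_2+C_\eps X_0$. Inserting this in \eqref{semi0} and fixing
$\eps$ small enough proves \eqref{semi}.
\end{proof}

\begin{lemma}[Chain rule]\label{lem-chain}
Let $P\in L^\infty(I;W^{1,q})\cap H^1(I;L^2)$ take values in $\mathscr P$. Let
$\xi\in L^2(Q)^{d\times d}$ satisfy $\xi(t)\in\mathfrak DJ(P(t))$ for a.e.\ $t$. Then
\[
J(P(t))-J(P(0))=\int_0^t\!\!\int_\Omega\xi{:}\dot PP^{-1}\qquad\text{for all }t\in I .
\]
\end{lemma}

\begin{proof}
The field $P$ is continuous on $\overline Q$, and $s\mapsto J(P(s))$ is bounded and lower semicontinuous.
Fix $t>0$, extend $P|_{[0,t]}$ by its end values, and denote the right-hand side of the assertion by $X$.
Apply \eqref{semi} to $P(s)$ and $\tilde P=P(s\pm h)$, integrate over $s\in(0,t)$, and divide by $h$. The
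last term of \eqref{semi} contributes at most
\[
C\,\|P(\cdot\pm h)-P\|_{L^\infty}\,\big\|1+|\xi|\big\|_{L^2(Q)}\|\dot P\|_{L^2(Q)}\to0 .
\]
Since the difference quotients converge in $L^2$, we obtain, as $h\to0$,
\[
J(P(t))-\frac1h\int_0^hJ(P)\ge X-o(1),\qquad J(P(0))-\frac1h\int_{t-h}^tJ(P)\ge-X-o(1).
\]
By lower semicontinuity, the first inequality gives $J(P(t))-J(P(0))\ge X$ and the second gives the
converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-grad}]
{\it Step 1: approximate solutions.} Let
$\RR_\tau(\theta;L)=\min_{\tilde L}\{\RR(\theta;\tilde L)+|L-\tilde L|^2/(2\tau)\}$ be the Moreau envelope.
It is convex and $C^1$ in $L$, vanishes at $L=0$, and is at least $c|L|^2$. Its gradient
$\zeta=\partial\RR_\tau(\theta;L)$ satisfies
\begin{equation}\label{moreau}
\zeta\in\partial\RR(\theta;L-\tau\zeta),\qquad\zeta{:}L\ge0,\qquad|\zeta|\le C_\RR(1+|L|).
\end{equation}
Start from $P^0=P_0$. On $I_k$, solve \eqref{gal} with $\uP_m=P^{k-1}$ by Peano's theorem. The quantity
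$\EE_m-\WW_m$ is constant there, so the solution exists on all of $I_k$. Then let $P^k$ minimize
\[
P\mapsto J(P)+\int_\Omega\varphi(F_m(t_k),P)
+\tau\RR_\tau\Big(\Theta_m;\frac{P-P^{k-1}}\tau(P^{k-1})^{-1}\Big)
\]
over $\mathscr P$. A minimizer exists because $W^{1,q}(\Omega)$ embeds compactly in $C(\overline\Omega)$.

Let $P_m$ be the piecewise affine interpolant of the $P^k$. On $I_k$ put $\oP_m=P^k$,
$\overline F_m=F_m(t_k)$, and
\[
L_m=\dot P_m\uP_m^{-1},\quad\zeta_m=\partial\RR_\tau(\Theta_m;L_m),\quad r_m=\zeta_m{:}L_m,\quad
M_m=M(\overline F_m,\oP_m).
\]
Comparison with $P^{k-1}$ shows that the update lowers the stored energy by at least
$c\int_{I_k}\int_\Omega|L_m|^2$. This gives \eqref{est} and $J(P^k)\le C$. The variations $e^{\eps Z}P^k$,
with traceless $Z\in W_0^{1,q}(\Omega)^{d\times d}$, stay in $\mathscr P$ and yield
\begin{equation}\label{EL}
\xi_m:=M_m-\zeta_m(\Id+\tau L_m)^\top\in\mathfrak DJ(\oP_m).
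\end{equation}

{\it Step 2: compactness.} The sequence $P_m$ is bounded in $L^\infty(I;W^{1,q})\cap H^1(I;L^2)$. Along a
subsequence, $P_m$, $\oP_m$, and $\uP_m$ converge uniformly to the same $\mathscr P$-valued limit $P$. In
particular, $\tau L_m\to0$ uniformly. We may assume that $\dot P_m\rightharpoonup\dot P$,
$L_m\rightharpoonup L$, and $\zeta_m\rightharpoonup\zeta$ in $L^2(Q)$.

Since $2p<6$ if $d=3$, \eqref{conv-y} gives $F_m,\overline F_m\to F$ in $L^{2p}(Q)$. Hence $M_m$,
$S(F_m,\uP_m)$, and $\partial_P\varphi(\overline F_m,P_m)$ converge strongly in $L^2(Q)$. Thus (i) holds,
and $\xi_m\rightharpoonup M-\zeta$ in $L^2(Q)$.

Apply \eqref{semi} at the base point $\oP_m(t)$ with $\tilde P=P(t)$, and integrate in time. This gives
\[
c\int_Q|\nabla(P-\oP_m)|^q\le\int_0^T\big(J(P)-J(\oP_m)\big)+o(1).
\]
By weak lower semicontinuity, $\nabla\oP_m\to\nabla P$ in $L^q(Q)$. Passing to the limit in \eqref{EL} gives
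the integral identity in (ii). By density, $M-\zeta\in\mathfrak DJ(P)$ for a.e.\ $t$.
Lemma~\ref{lem-chain} then yields
\begin{equation}\label{chain}
J(P(t))-J(P_0)=\int_0^t\!\!\int_\Omega(M-\zeta){:}L\qquad\text{for all }t\in I .
\end{equation}

{\it Step 3: convergence of the dissipation.} Apply \eqref{semi} at the base point $P^k$ with
$\tilde P=P^{k-1}$, and sum over $k$. The error terms add up to at most
\[
C\|\oP_m-\uP_m\|_{L^\infty(Q)}\int_Q(1+|\xi_m|)|\dot P_m|\to0 .
\]
Since $\dot P_m\oP_m^{-1}=L_m(\Id+\tau L_m)^{-1}$, we obtain
\[
J(P_m(T))-J(P_0)+\int_Q\zeta_m{:}L_m\le\int_QM_m{:}\dot P_m\oP_m^{-1}+o(1).
\]
The right-hand side tends to $\int_QM{:}L$. Lower semicontinuity of $J$ and \eqref{chain} give
$\limsup\int_Q\zeta_m{:}L_m\le\int_Q\zeta{:}L$.

Let $\tilde L_m=\Phi(\Theta_m,\zeta)$. By Lemma~\ref{lem-heat} and dominated convergence,
$\tilde L_m\to\Phi(\theta,\zeta)$ in $L^2(Q)$. Strong monotonicity and \eqref{moreau} imply
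\[
\limsup_{m\to\infty}\,a\|L_m-\tau\zeta_m-\tilde L_m\|_{L^2(Q)}^2
\le\limsup_{m\to\infty}\int_Q(\zeta_m-\zeta){:}(L_m-\tau\zeta_m-\tilde L_m)\le0 .
\]
Thus $L_m\to L=\Phi(\theta,\zeta)$ strongly in $L^2(Q)$, which completes (ii). It follows that $r_m$ is
equi-integrable and converges weakly in $L^1(Q)$ to $\zeta{:}L$. The same holds for $\min(r_m,m)$, so
Lemma~\ref{lem-heat} gives (iii).

{\it Step 4: the energy inequality.} For large $m$ we have $\det P_m>0$ and, for $t\in I_k$,
\[
\EE_m(t)=\EE_m(0)+\WW_m(t)+\int_0^{t_{k-1}}\!\!\!\int_\Omega\partial_P\varphi(\overline F_m,P_m){:}\dot P_m .
\]
By Step~2 and \eqref{lsc}, $\EE(t)\le\EE(0)+\WW(t)-\int_0^t\int_\Omega M{:}L$ for a.e.\ $t$. Adding
\eqref{chain} and \eqref{therm} gives \eqref{total}.
\end{proof}

\section{Energy conservation and uniqueness}\label{sec-en}

\begin{proof}[Proof of Theorem~\ref{thm-en}]
Let $(y,P,\theta)$ be a weak solution. The fields $P$ and $P^{-1}$ are bounded, by Theorem~\ref{thm-loc} in
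the local case and because $q>d$ in the gradient case. Hence $S(\cdot,P)$ is uniformly Lipschitz and
$f(y,P)\in L^2(I;H^1(\Omega)^*)$. We use the representatives of $y$ and $\dot y$ which are weakly continuous
in $H^2$ and $L^2$, respectively.

{\it Energy.} The velocity is not an admissible test function, so we test the momentum equation by
$\dot y^m$, where $y^m=\Pi_my\in H^2(I;V_m^d)$. Let $\EE^m$ be the energy $\EE$ of $(y^m,P)$. Then
\begin{gather*}
\dot\EE^m=\int_\Omega g(y)\cdot\dot y^m-M(\nabla y^m,P){:}L-N\int_\Gamma(y^m-y_\flat)\cdot\dot y_\flat+e_m,\\
e_m=\int_\Omega\big(S(\nabla y^m,P)-S(\nabla y,P)\big){:}\nabla\dot y^m+N\int_\Gamma(y^m-y)\cdot\dot y^m .
\end{gather*}
The spectral description of the Sobolev norms gives
\[
|e_m|\le C\|y-y^m\|_{H^1}\|\dot y^m\|_{H^1}
\le C\lambda_m^{-1}\|y-y^m\|_{H^2}\,\lambda_m\|\dot y\|_{L^2}.
\]
So $e_m\to0$ in $L^1(I)$ by dominated convergence. Likewise $\nabla y^m\to\nabla y$ in $L^4(Q)$, whence
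$M(\nabla y^m,P)\to M$ in $L^2(Q)$. Finally, $\EE^m(t)\to\EE(t)$ for every $t$. We arrive at
\[
\EE(t)=\EE(0)+\WW(t)-\int_0^t\!\!\int_\Omega M{:}L .
\]
In the local case $M{:}L=\zeta{:}L$. In the gradient case \eqref{chain} holds by (ii) and
Lemma~\ref{lem-chain}. Either way \eqref{mech} follows, and adding \eqref{therm} gives equality in
\eqref{total}.

{\it Uniqueness.} Assume \eqref{loc}, and let $(y_i,P_i)$, $i=1,2$, solve (i)--(ii) with the same
$\theta$. Put $u=y_1-y_2$, $D=P_1-P_2$, and $z=1+|\nabla y_1|+|\nabla y_2|$. By
Proposition~\ref{prop-est}(b),
\[
\int_0^Tz(t,x)^2\d t\le C\qquad\text{for a.e.\ }x .
\]
From \eqref{ode} and \eqref{Llip} we get $|\dot D|\le C(z^2|D|+z|\nabla u|)$. The Gronwall and
Cauchy-Schwarz inequalities give
\begin{equation}\label{D}
|D(t,x)|^2\le C\int_0^t|\nabla u(s,x)|^2\d s,
\end{equation}
with $C$ independent of $x$. The two Piola stresses differ by at most $C(|\nabla u|+z|D|)$. Using the bound
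on $z$ once more, we see that $h=f(y_1,P_1)-f(y_2,P_2)$ satisfies
\[
\int_0^t\|h\|_{H^1(\Omega)^*}^2\le C\int_0^t\|u\|_{H^1(\Omega)}^2 .
\]
Now $\varrho\ddot u+\kappa_0Au=h$ with zero initial data. Duhamel's formula gives
$|\langle u(t),w_j\rangle|\le C\lambda_j^{-2}\int_0^t|\langle h,w_j\rangle|$ for each $j$, and therefore
\[
\|u(t)\|_{H^1(\Omega)}^2\le C\int_0^t\|h\|_{H^1(\Omega)^*}^2\le C\int_0^t\|u\|_{H^1(\Omega)}^2 .
\]
Hence $u=0$ by Gronwall's lemma, and $D=0$ by \eqref{D}.
\end{proof}

\end{document}
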